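\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\begin{document}

\title{When Do Eigenvalues Decide Convertibility of Observables?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a completely positive unital map sends each $L_\theta$ to $M_\theta$, the largest eigenvalue of $\sum_\theta x_\theta M_\theta$ never exceeds that of $\sum_\theta x_\theta L_\theta$. We ask for which families $\{L_\theta\}$ this necessary condition is sufficient, whatever the target is. For two observables we give the complete answer in every finite dimension: after a redundant direct summand is removed, some real linear combination of $I$, $L_1$ and $L_2$ must have rank one. Li and Poon showed that this suffices, and we prove that it is necessary. For an arbitrary number of observables we give two necessary conditions, and we settle the case of rank-1 operators built on a basis.
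\end{abstract}

\section{Introduction}

\subsection{The problem and the answer}

Let $\hE=\{L_\theta\}_{\theta\in\Theta}$ and $\{M_\theta\}_{\theta\in\Theta}$ be finite families of Hermitian operators on finite dimensional Hilbert spaces $\cH$ and $\mathcal{K}$. Matsumoto \cite{Mat} asked when there is a completely positive (CP) unital map $\Lambda$ with
\begin{equation}
\Lambda(L_\theta)=M_\theta\quad(\theta\in\Theta). \label{convert}
\end{equation}
Such a map cannot increase the largest eigenvalue, so a necessary condition is
\begin{equation}
\lambda_{\max}\Big(\sum_\theta x_\theta L_\theta\Big)\geq\lambda_{\max}\Big(\sum_\theta x_\theta M_\theta\Big)\quad\text{for all real }x_\theta. \label{eig}
\end{equation}
He proved that (\ref{eig}) is sufficient when both families are commutative. He also gave conditions of other shapes for linearly independent rank-1 operators and for two operators on a qubit.

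We look for the exact range of validity of (\ref{eig}). Call $\hE$ \emph{$m$-spectral} if (\ref{eig}) guarantees a CP unital map with (\ref{convert}) for every family $\{M_\theta\}$ on $\C^m$. Call it \emph{spectral} if this holds for all $m$.

The main result, Theorem~\ref{th:main}, determines all spectral pairs. A pair $\{L_1,L_2\}$ is spectral if and only if it has a direct summand which attains all the largest eigenvalues in (\ref{eig}), and on which some real combination of $I,L_1,L_2$ has rank one. For $|\Theta|\geq3$ we do not obtain a complete classification. We prove two necessary conditions in Section~\ref{sec:many}, and use one of them in Section~\ref{sec:rank1} to classify the spectral families $\{|u_\theta\rangle\langle u_\theta|\}$ for which $\{u_\theta\}$ is a basis.

\subsection{Motivation and earlier results}

When the two families are POVMs, (\ref{eig}) says that every outcome distribution of $\{M_\theta\}$ is also an outcome distribution of $\{L_\theta\}$. So the spectral POVMs are those whose statistics alone decide what can be made from them in the order of \cite{Bus}. Pairs of observables correspond to POVMs with three outcomes.

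The same question arises in operator theory. By Arveson's extension theorem \cite{Arv}, $\hE$ is spectral exactly when every positive map on $\mathrm{span}\{I,L_\theta\}$ is CP. Such a span is called a maximal operator system. For $A=L_1+iL_2$ and $B=M_1+iM_2$, (\ref{eig}) is the inclusion of numerical ranges $W(B)\subset W(A)$, and (\ref{convert}) says that $B$ dilates to $A\otimes I$. Extending results of Ando \cite{Ando} and Arveson \cite{Arv}, Choi and Li \cite{CL} showed that the pair is spectral if $A$ is $2\times2$, or $3\times3$ and reducible. The closest earlier work is that of Li and Poon.

\begin{theorem}
\label{th:LP}(Theorems 3.5 and 3.1 of \cite{LP}) A three dimensional operator system of matrices that contains a Hermitian matrix of rank one is maximal. A direct sum of maximal operator systems is maximal.
\end{theorem}

They also classified the spectral pairs that are direct sums of blocks of size at most two (Theorem 3.9 of \cite{LP}). Theorem~\ref{th:main} removes the restriction on the blocks.

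In the language of Fritz, Netzer and Thom \cite{FNT}, we are asking which cones have a smallest operator system with a finite dimensional realization. They showed that among polyhedral cones only the simplex cones do, and that the circular cone does. Netzer \cite{Net} has since studied the weaker property of subhomogeneity for polyhedral, Lorentz and positive semidefinite cones. Theorem~\ref{th:main} settles the realization problem for all three dimensional cones, and Theorem~\ref{th:curve} gives an obstruction for arbitrary cones.

\subsection{Notations and preliminary reductions}

Put $d=\dim\cH$, $\Theta=\{1,\dots,g\}$ and $L_0=I$. A \emph{pencil} is a map $F(x)=\sum_{\theta=0}^g x_\theta F_\theta$ on $\R^{g+1}$ with Hermitian coefficients. Our family defines the pencil $L(x)$ and the cone
\[
C=\{x\,;\,L(x)\geq0\}.
\]
The point $\e=(1,0,\dots,0)$ is interior to $C$. We write $N_x=\ker L(x)$, and $\circ$ denotes the Hadamard product. A subspace is \emph{invariant} if every $L_\theta$ maps it into itself.

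Condition (\ref{eig}) says that $M(x)\geq0$ on $C$. In particular $L(x)=0$ forces $M(x)=0$, so linearly dependent members of a family can be deleted. We assume that $L_0,\dots,L_g$ are linearly independent, except in the statements of Theorems~\ref{th:main} and~\ref{th:rank1}. Then $C$ has the compact \emph{base} $\{x\in C\,;\,\tr L(x)=1\}$.

Let $\cP_m$ be the cone of $m\times m$ pencils that are positive semidefinite on $C$. For each $x$ there is a $c$ with $-cF(\e)\leq F(x)\leq cF(\e)$ for all $F\in\cP_m$. Hence $\cP_m$ has a compact base, and each $F(x)$ vanishes on $\ker F(\e)$.

Suppose that $\hE$ is $m$-spectral. Then it is $m'$-spectral for $m'<m$, because a target can be padded with the scalars $\langle\psi|L_\theta|\psi\rangle$, where $\psi$ is a unit vector. Normalizing $F(\e)$ to the identity on its support and using Kraus operators, we see that every $F\in\cP_m$ has the form
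\begin{equation}
F(x)=\sum_s W_s^\dagger L(x)W_s,\qquad W_s:\C^m\to\cH. \label{kraus}
\end{equation}

We also need the dual statement. For a tuple $Z=(Z_0,\dots,Z_g)$ of Hermitian $m\times m$ matrices, put
\[
\langle F,Z\rangle=\sum_{\theta=0}^g\tr F_\theta Z_\theta,\qquad L[Z]=\sum_{\theta=0}^g L_\theta\otimes Z_\theta^T .
\]
With $\kk{W}=\sum_j We_j\otimes e_j$ we have
\begin{equation}
L[Z]\kk{W}=\kk{\textstyle\sum_\theta L_\theta WZ_\theta},\qquad \langle\!\langle W|L[Z]\kk{W}=\langle W^\dagger LW,Z\rangle. \label{vec}
\end{equation}
Write $x\otimes S$ for the tuple $(x_\theta S)_\theta$. The tuples $x\otimes|v\rangle\langle v|$ with $x\in C$ generate a closed convex cone, since $C$ has a compact base, and the dual of this cone is $\cP_m$. So (\ref{kraus}), (\ref{vec}) and the bipolar theorem give, for an $m$-spectral family,
\begin{equation}
L[Z]\geq0\ \Longrightarrow\ Z=\sum_i x^{(i)}\otimes|v_i\rangle\langle v_i|\ \text{ with }x^{(i)}\in C. \label{sep}
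\end{equation}

Finally, call $\hE$ \emph{reduced} if its commutant is commutative and if $\sum_s W_s^\dagger LW_s=L$ holds only when every $W_s$ lies in the commutant. By Lemma~\ref{lem:reduce} in the appendix, every family has a reduced direct summand from which it can be recovered by a CP unital map. This summand has the same cone $C$, and it is $m$-spectral exactly when $\hE$ is.

\section{Two properties of spectral families}

The first lemma produces operators of rank one. Part (a) uses the Kraus operator argument behind the Hadamard product conditions of \cite{CJW,Mat}.

\begin{lemma}
\label{lem:had}Let $\hE$ be $m$-spectral. Let $z_1,\dots,z_m\in C$ satisfy $N_{z_i}=\C w_i\neq0$, and put $G(x)_{ij}=\langle w_i|L(x)|w_j\rangle$.

(a) If $F\in\cP_m$ and $F(z_i)_{ii}=0$ for all $i$, then $F=H\circ G$ for a constant matrix $H\geq0$.

(b) If no entry of $G$ vanishes identically, there is a nonzero $p\in C$ with $\mathrm{rank}\,G(p)\leq1$.
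\end{lemma}

\begin{proof}
(a) In (\ref{kraus}), $F(z_i)_{ii}=0$ forces $W_se_i=\alpha_{s,i}w_i$ for some scalars $\alpha_{s,i}$. Take $H_{ij}=\sum_s\overline{\alpha_{s,i}}\alpha_{s,j}$.

(b) Let $D(x)$ be the diagonal part of $G(x)$. For $x$ interior to $C$, put $R(x)=D(x)^{-1/2}G(x)D(x)^{-1/2}$. This matrix is positive semidefinite with trace $m$, so $c:=\sup_x\|R(x)\|$ lies in $[1,m]$. Let $J$ be the matrix of ones. By the choice of $c$, the pencil
\[
F=D-c^{-1}G=(I-c^{-1}J)\circ G
\]
belongs to $\cP_m$, and $F(z_i)_{ii}=0$. No entry of $G$ vanishes identically, so (a) gives $I-c^{-1}J\geq0$. Hence $c=m$.

Choose points $x_k$ of the base, interior to $C$, with $\|R(x_k)\|\to m$. Passing to a subsequence, $x_k\to p$ and $R(x_k)\to R$. Since $\|R\|=\tr R$, the matrix $R$ has rank one, and $G(p)=D(p)^{1/2}RD(p)^{1/2}$.
\end{proof}

The second lemma says that a perturbation which vanishes on all the kernels is an infinitesimal change of basis.

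\begin{lemma}
\label{lem:rigid}Let $\hE$ be reduced and $d$-spectral. Let $B$ be a pencil on $\cH$ such that $\langle v|B(x)|v\rangle=0$ for all $x\in C$ and $v\in N_x$. Then there is an operator $K$ with $B(x)=KL(x)+L(x)K^\dagger$ for all $x$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the minimal projections of the commutant. They span it. Identify $\cH$ with $\C^d=\bigoplus_j\C^{d_j}$ accordingly, let $V_j:\C^{d_j}\to\cH$ be the inclusions, and put $L^j=V_j^\dagger LV_j$. We first note that
\begin{equation}
\sum_s W_s^\dagger LW_s=L^j\ \Longrightarrow\ W_s\in\C V_j\ \text{ for all }s. \label{unique}
\end{equation}
Indeed, the operators $W_sV_j^\dagger$ together with $I-\Pi_j$ form a Kraus family that fixes $L$, so they are linear combinations of the $\Pi_i$. By (\ref{kraus}) and (\ref{unique}), $L^j$ spans an extreme ray of $\cP_{d_j}$.

We claim that this ray is exposed. By Straszewicz's theorem (Theorem 18.6 of \cite{Rock}), every extreme point of a compact convex set in finite dimensions is a limit of exposed points. So $L^j=\lim_k F_k$, where each $F_k$ spans an exposed ray. Split each Kraus operator of $F_k$ by the $\Pi_i$. Extremality then gives $F_k=W_k^\dagger LW_k$, where the range of $W_k$ lies in the range of a single $\Pi_i$. The $W_k$ are bounded because $W_k^\dagger W_k=F_k(\e)$. By (\ref{unique}), each of their limit points is a nonzero multiple of $V_j$. Hence for some $k$ we have $W_k=V_jT$ with $T$ invertible, and $F_k=T^\dagger L^jT$. The claim follows, since $F\mapsto T^\dagger FT$ is an automorphism of $\cP_{d_j}$.

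Let the tuple $Z^j$ expose this ray. By (\ref{vec}) and (\ref{unique}), $L[Z^j]\geq0$ has kernel $\C\kk{V_j}$. So for $Z=\bigoplus_jZ^j$ we have $L[Z]\geq0$, with kernel spanned by the vectors $\kk{\Pi_j}$.

Let $\mathcal{Y}$ be the real space of Hermitian tuples $Y$ on $\cH$ with $\sum_{\theta=0}^g L_\theta Y_\theta=0$. For $Y\in\mathcal{Y}$, (\ref{vec}) gives $L[Y]\kk{\Pi_j}=0$. Hence $L[Z+\epsilon Y]\geq0$ for all small real $\epsilon$, and by (\ref{sep}),
\[
Z+\epsilon Y=\sum_i x^{(i)}\otimes|v_i\rangle\langle v_i|,\qquad x^{(i)}\in C.
\]
Since $\langle L,Z+\epsilon Y\rangle=0$, each $v_i$ lies in $N_{x^{(i)}}$. Therefore $\langle B,Z+\epsilon Y\rangle=0$ for all small $\epsilon$, and so $B$ is orthogonal to $\mathcal{Y}$. Finally,
\[
\langle KL+LK^\dagger,Y\rangle=2\,\mathrm{Re}\tr\Big(K\sum_{\theta=0}^g L_\theta Y_\theta\Big)
\]
for every Hermitian tuple $Y$. Thus the pencils $KL+LK^\dagger$ form exactly the orthogonal complement of $\mathcal{Y}$.
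\end{proof}

\section{The case $|\Theta|=2$ in arbitrary dimension}

In the three lemmas of this section, $g=2$ and $\hE$ is reduced and $d$-spectral. Call a nonzero boundary point $z$ of $C$ \emph{regular} if $\dim N_x$ is constant for boundary points $x$ near $z$. Since $\dim N_x$ is integer valued and upper semicontinuous, the regular points form a dense open subset of the boundary.

The perturbation used in the next proof is an isospectral flow of Lax type \cite{AvM}. The commuting pencils to which it leads, and their rational parametrization, appear in the theory of integrable matrices \cite{OWY}.

\begin{lemma}
\label{lem:simple}If $z$ is regular, then $\dim N_z=1$. Moreover, the kernels $N_x$ at the boundary points $x$ in any sufficiently small neighbourhood of $z$ span an invariant subspace.
\end{lemma}

\begin{proof}
Complete $\e,z$ to a basis $\e,y,z$ of $\R^3$, and put $X=L(y)$ and $Y=L(z)$. The kernels at boundary points near $z$ are the lowest eigenspaces of $Y+sX$ for small real $s$. Let $Q_s$ be the projections onto them. By regularity the lowest eigenvalue $\lambda(s)$ does not split, so $Q_s$ and $\lambda(s)$ are analytic. Differentiating $(Y+sX)Q_s=\lambda(s)Q_s$ at $s=0$ gives
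\begin{equation}
Q_0XQ_0=\lambda'(0)Q_0. \label{scalar}
\end{equation}

\emph{Step 1: a commuting pencil.} Fix a unit vector $w\in N_z$ and put $T=|w\rangle\langle w|$, so that $[Y,T]=0$. For $x=\alpha\e+\beta y+\gamma z$ define $B(x)=i\gamma[X,T]$.

Let $v\in N_x$ be nonzero. We check that $\langle v|B(x)|v\rangle=0$, and may assume $\gamma\neq0$. If $\beta\neq0$, this follows from $\beta[X,T]=[L(x),T]$. If $\beta=0$, then $v$ is an eigenvector of $Y$. Either $Tv=0$, or $v\in N_z$ and (\ref{scalar}) applies.

So Lemma~\ref{lem:rigid} applies to $B$. Since $B(\e)=0$, the operator it provides is anti-Hermitian. Thus $B(x)=i[K,L(x)]$ with $K$ Hermitian. This means $[K,X]=0$ and $[K,Y]=[X,T]$, and hence
\begin{equation}
[K+tT,\ X+tY]=0\qquad\text{for all }t. \label{commute}
\end{equation}

\emph{Step 2: an invariant subspace.} Let $\cH_w=\mathrm{span}\{w,Kw,K^2w,\dots\}$ and $n=\dim\cH_w$. On $\cH_w$, the operator $K$ has distinct eigenvalues $\kappa_1,\dots,\kappa_n$, and $w$ has a nonzero component along each eigenvector. Define
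\[
v(\zeta)=\prod_{j=1}^n(\zeta-\kappa_j)\cdot(\zeta-K)^{-1}w,\qquad
\tau(\zeta)=\frac{1}{\langle w|(\zeta-K)^{-1}|w\rangle}.
\]
The components of $v(\zeta)$ in the eigenbasis form a basis of the polynomials of degree less than $n$. So any $n$ distinct values of $\zeta$ give a basis $\{v(\zeta)\}$ of $\cH_w$. The rational function $\tau$ has degree $n$, and
\[
(K+\tau(\zeta)T)v(\zeta)=\zeta v(\zeta).
\]

Below, `generic' means `real and outside a finite set'. For generic $t$, the equation $\tau(\zeta)=t$ has $n$ distinct solutions, none of which is an eigenvalue of $K$. Since $K+tT=K$ on $\cH_w^\perp$, they are simple eigenvalues of $K+tT$. By (\ref{commute}), the corresponding vectors $v(\zeta)$ are eigenvectors of $X+tY$. Hence $\cH_w$ is invariant. Also, there is a rational function $\mu$ with
\[
(X+\tau(\zeta)Y)v(\zeta)=\mu(\zeta)v(\zeta),
\]
because the left side is rational in $\zeta$ and is parallel to $v(\zeta)$ for infinitely many $\zeta$.

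\emph{Step 3: simple spectrum on $\cH_w$.} By L\"uroth's theorem, the field $\C(\tau,\mu)$ is generated by one rational function $\phi$. Let $r$ be its degree. Then $\tau$ is a rational function of $\phi$ of degree $q=n/r$. Replacing $\phi$ by $1/\phi$ if necessary, write $\phi=\phi_1/\phi_0$ with coprime polynomials and $\deg\phi_1\leq\deg\phi_0=r$. The $n$ polynomials
\[
\phi_1^a\,\phi_0^{q-1-a}\,\zeta^b\qquad(0\leq a<q,\ 0\leq b<r)
\]
have degree less than $n$, and they are linearly independent. Indeed, suppose $\sum_a h_a\phi_1^a\phi_0^{q-1-a}=0$ with $\deg h_a<r$. Then $\phi_0$ divides $h_{q-1}$, so $h_{q-1}=0$, and we can divide by $\phi_0$ and repeat. Hence there is a linear isomorphism $S:\C^q\otimes\C^r\to\cH_w$ with
\[
v(\zeta)=\phi_0(\zeta)^{q-1}\,S\big((\phi(\zeta)^a)_a\otimes(\zeta^b)_b\big).
\]

For generic $t$, the solutions of $\tau(\zeta)=t$ fall into $q$ groups of $r$ elements, according to the value $\sigma$ of $\phi(\zeta)$. Within a group $\mu$ is constant, and the vectors $(\zeta^b)_b$ span $\C^r$. So $X+tY$ acts as a scalar on each of the $q$ subspaces $S((\sigma^a)_a\otimes\C^r)$, and these span $\cH_w$. It follows that, on $\cH_w$, both $X$ and $Y$ commute with $S(I\otimes A)S^{-1}$ for every $r\times r$ matrix $A$. The commutant is commutative, so $r=1$.

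Thus $\zeta$ is a rational function of $\tau$ and $\mu$. Therefore, for generic $t$, the eigenvalues of $X+tY$ on $\cH_w$ are distinct.

\emph{Step 4: conclusion.} The projection $\Pi_w$ onto $\cH_w$ lies in the commutant, so it commutes with $Q_s$. The integer $\tr\Pi_wQ_s$ is continuous in $s$. It is at least $1$ at $s=0$, and by Step 3 it is at most $1$ for small $s\neq0$. Hence $\Pi_wQ_0=|w\rangle\langle w|$. The projections $\Pi_w$ commute with each other, so the operators $|w\rangle\langle w|$, $w\in N_z$, all commute. This forces $\dim N_z=1$.

For small $s$, the range of $Q_s$ now lies in $\cH_w$. If $s\neq0$, it is spanned by a vector $v(\zeta)$ with $\tau(\zeta)=1/s$. Different $s$ give different $\zeta$, so these ranges span $\cH_w$.
\end{proof}

Call a regular point $z$ \emph{flat} if $N_z$ is spanned by a common eigenvector of $L_1$ and $L_2$, and \emph{curved} otherwise. The curved points form an open subset of the boundary. By Lemma~\ref{lem:simple}, the span $\cH_{\rm c}$ of their kernels is invariant.

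If $f$ is a unit common eigenvector, then $|f\rangle\langle f|$ preserves every $N_x$. So at a regular point the kernel is either $\C f$ or orthogonal to $f$. In particular,
\begin{equation}
\text{every common eigenvector is orthogonal to }\cH_{\rm c}. \label{orth}
\end{equation}
Also, by continuity the kernel is constant along the boundary near a flat point. So a flat point with kernel $\C f$ lies in the relative interior of the two dimensional face $\{x\in C\,;\,L(x)f=0\}$.

We call the two dimensional faces of $C$ \emph{edges}. The relative interior of any edge $E$ contains a regular point. Its unit kernel vector $f_E$ is annihilated by $L(x)$ for all $x\in E$. Since $E$ and $\e$ span $\R^3$, we have
\[
L(x)f_E=\ell_E(x)f_E,\qquad E=C\cap\ker\ell_E,
\]
for a linear form $\ell_E$. Different edges have orthogonal vectors $f_E$.

The $2\times2$ pencil in the next proof is a version of the thin ellipse used in the proof of Theorem 3.9 of \cite{LP}.

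\begin{lemma}
\label{lem:curved}Suppose $\cH_{\rm c}\neq0$. Then $\dim\cH_{\rm c}\geq2$, and $L(x)|_{\cH_{\rm c}}\neq0$ for all $x\neq0$. There is a point $p\in C$ such that $L(p)|_{\cH_{\rm c}}$ has rank one.
\end{lemma}

\begin{proof}
Let $z$ be curved, with unit kernel vector $w$, and put $\ell_z(x)=\langle w|L(x)|w\rangle$. Since $w$ is not a common eigenvector, the kernel of the real linear map $x\mapsto L(x)w$ is exactly $\R z$. Hence $\ell_z$ vanishes on $C$ only along the ray of $z$. Also, for every real linear form $\beta$ with $\beta(z)=0$ there is a $c$ such that
\[
\beta(x)^2\leq c\|L(x)w\|^2\leq c\,\ell_z(x)
\]
on the base of $C$. The second inequality holds because $0\leq L(x)\leq I$ there.

Let $z'$ be a curved point not proportional to $z$, with kernel vector $w'$. Take $\beta\neq0$ vanishing at both points. On the base, $\max(\ell_z,\ell_{z'})$ is bounded away from zero, and $\beta^2$ is bounded by a multiple of $\min(\ell_z,\ell_{z'})$. Hence
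\[
\begin{pmatrix}\ell_z&\epsilon\beta\\ \epsilon\beta&\ell_{z'}\end{pmatrix}\in\cP_2
\]
for small $\epsilon>0$. By Lemma~\ref{lem:had}(a), $\langle w|L(x)|w'\rangle$ is not identically zero.

Choose curved points $z_1,\dots,z_m$ whose kernel vectors form a basis of $\cH_{\rm c}$. They are pairwise non-proportional, and $2\leq m\leq d$ by (\ref{orth}). If $L(x)$ vanishes on $\cH_{\rm c}$, then $x\in\R z_1\cap\R z_2=0$. Lemma~\ref{lem:had}(b) now gives $p$.
\end{proof}

\begin{lemma}
\label{lem:edge}If $a$ and $b$ span the two extreme rays of an edge $E$, then $N_a+N_b=\cH$.
\end{lemma}

\begin{proof}
Let $h$ be orthogonal to $N_a+N_b$, and put $f=f_E$. Take a real linear form $\beta$ with $\beta(a)=0$ and $\beta(b)=1$, and define
\[
B(x)=\beta(x)\big(|h\rangle\langle f|+|f\rangle\langle h|\big).
\]
Let $0\neq x\in C$ and $v\in N_x$. If $x\notin E$, then $v\perp f$. If $x\in E$, then $v$ lies in $N_a$ or in $N_b$, so $v\perp h$. Hence Lemma~\ref{lem:rigid} gives $B=KL+LK^\dagger$.

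Apply this identity to $f$ at $x=a$ and at $x=b$. For $u=K^\dagger f$ we get $L(a)u=0$ and $L(b)u=h$. Since $u\in N_a$, we have $\langle u|L(b)|u\rangle=\langle u|h\rangle=0$. As $L(b)\geq0$, this gives $h=L(b)u=0$.
\end{proof}

\begin{theorem}
\label{th:main}Let $L_1,L_2$ be Hermitian operators on a $d$-dimensional space $\cH$. The following are equivalent.

(i) For every pair $M_1,M_2$ in any finite dimension, a CP unital map with (\ref{convert}) exists if and only if (\ref{eig}) holds.

(ii) The same is true for every pair $M_1,M_2$ on $\C^d$.

(iii) There is an invariant subspace $\cH_0$ such that
\[
\lambda_{\max}\big((x_1L_1+x_2L_2)|_{\cH_0}\big)=\lambda_{\max}(x_1L_1+x_2L_2)\quad\text{for all }x_1,x_2\in\R,
\]
and such that some real linear combination of $I,L_1,L_2$ has rank one on $\cH_0$.
\end{theorem}

\begin{proof}
Suppose first that $I,L_1,L_2$ are linearly dependent. Then $L_1$ and $L_2$ are affine functions of one Hermitian operator, and (\ref{eig}) forces the same for $M_1$ and $M_2$. So (i) and (ii) hold by the commutative case in \cite{Mat}. For (iii), take the span of one top and one bottom eigenvector of that operator, or of a single vector if it is a scalar. From now on $I,L_1,L_2$ are independent.

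If (iii) holds, the restriction to $\cH_0$ has the same cone $C$, and it is spectral by Theorem~\ref{th:LP}. Composing with the compression to $\cH_0$ gives (i). Clearly (i) implies (ii).

Assume (ii). By Lemma~\ref{lem:reduce} we may suppose that the pair is reduced. Let $\cH_0$ be the orthogonal sum of $\cH_{\rm c}$ and the lines $\C f_E$. This subspace is invariant. The operator $L(x)|_{\cH_0}$ is singular at every regular point, hence at every boundary point of $C$. This gives the equality of the largest eigenvalues. It remains to find an operator of rank one.

Any two edges $E,E'$ share an extreme ray. Otherwise $\ell_{E'}$ would be nonzero at both ends $a,b$ of $E$. Then $f_{E'}\perp N_a+N_b$, contrary to Lemma~\ref{lem:edge}. An extreme ray lies on at most two edges. So if there are at least three edges, three of them close up and the base of $C$ is a triangle. In this case $\cH_{\rm c}=0$, and $L(x)|_{\cH_0}$ has rank one at each vertex.

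Suppose there are at most two edges. They do not cover the boundary, so $\cH_{\rm c}\neq0$. Let $p$ be as in Lemma~\ref{lem:curved}. If there is no edge, we are done. Otherwise, for each edge with ends $a,b$, Lemma~\ref{lem:edge} and the invariance of $\cH_{\rm c}$ give
\begin{equation}
\cH_{\rm c}=(N_a\cap\cH_{\rm c})+(N_b\cap\cH_{\rm c}). \label{split}
\end{equation}

Let $\dim\cH_{\rm c}=2$. By Lemma~\ref{lem:curved}, neither summand in (\ref{split}) is all of $\cH_{\rm c}$, so both are lines. Choose an end $a$ that lies on every edge. Then $L(a)|_{\cH_0}$ has rank one.

Let $\dim\cH_{\rm c}\geq3$. For each edge, one summand in (\ref{split}), say the first, has dimension at least two. So it meets the hyperplane $N_p\cap\cH_{\rm c}$ of $\cH_{\rm c}$ in a vector $v\neq0$. Suppose $p$ and $a$ were not proportional. Then $L(x)v=0$ on a plane, which cannot contain $\e$. Thus $v$ would be a common eigenvector, contrary to (\ref{orth}). Hence $p$ lies on every edge, and $L(p)|_{\cH_0}$ has rank one.
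\end{proof}

\begin{remark}
An irreducible pair with $d\geq2$ is therefore spectral if and only if some real combination $x_1L_1+x_2L_2$ has an eigenvalue of multiplicity exactly $d-1$. In the terms of \cite{FNT}, the smallest operator system over a proper cone in $\R^3$ has a finite dimensional realization if and only if the cone is linearly isomorphic to
\[
\{x\,;\,x_0I+x_1X+x_2|u\rangle\langle u|\geq0\}
\]
for a Hermitian matrix $X$ and a vector $u$.
\end{remark}

\begin{remark}
A CP subunital map with (\ref{convert}) exists exactly when a CP unital map sends each $L_\theta\oplus0$, acting on $\cH\oplus\C$, to $M_\theta$. So Theorem~\ref{th:main}, applied to $\{L_\theta\oplus0\}$, also lists the pairs for which subunital convertibility is always decided by comparing $\max\{\lambda_{\max},0\}$, as in the commutative case of \cite{Mat}.
\end{remark}

\section{Arbitrary number of observables}
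\label{sec:many}

For any $g$, the rank-1 condition remains necessary when the determinant does not factor.

\begin{theorem}
Suppose that $\det L(x)$ is irreducible in $\R[x_0,\dots,x_g]$. If $\hE$ is $d$-spectral, then $L(p)$ has rank one for some $p$.
\end{theorem}

\begin{proof}
By irreducibility, the discriminant of $\det L(x)$ with respect to $x_0$ is a nonzero polynomial. So there is an open set $O\subset\R^g$ on which $\sum_{\theta\geq1}x_\theta L_\theta$ has simple eigenvalues. Shrink $O$ until no two of the lowest eigenvectors are orthogonal.

Suppose these eigenvectors span a proper subspace. The determinant of the compression of $L(x)$ to it is monic in $x_0$ of degree less than $d$. At every point of $O$, it has a root $x_0$ in common with $\det L(x)$. The resultant of the two polynomials then vanishes identically, which contradicts irreducibility.

So we can choose among these eigenvectors a basis $w_1,\dots,w_d$ of $\cH$. Each spans the kernel at a point of $C$, and $\langle w_i|L(\e)|w_j\rangle\neq0$. Lemma~\ref{lem:had}(b) gives $p\neq0$ with $\mathrm{rank}\,L(p)\leq1$, and $L(p)\neq0$ by linear independence.
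\end{proof}

The next condition holds for every spectral family. The proof magnifies a neighbourhood of an extreme point until it looks like the state space of a qubit. Local arguments of a related kind were used by Scheiderer \cite{Sch} and Fawzi \cite{Faw} to exclude semidefinite representations. We use the existence of a positive operator on $\C^2\otimes\C^4$ that has positive partial transpose and is not separable \cite{Wor,Hor}.

\begin{theorem}
\label{th:curve}If $\hE$ is $4$-spectral, the extreme points of the base of $C$ form a semialgebraic set of dimension at most one.
\end{theorem}

\begin{proof}
The extreme points at which $L(x)$ has a given rank form a semialgebraic set, which is a finite union of smooth manifolds \cite{BCR}. So if the assertion fails, there is a smooth embedded disc $x(u_1,u_2)$ of extreme points on which the rank is constant. Let $z$, $z_i$ and $z_{ij}$ be its value and its first and second derivatives at $u=0$.

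After a fixed invertible congruence, $L(x)$ takes the block form
\[
\tilde L(x)=\begin{pmatrix}P(x)&Q(x)\\ Q(x)^\dagger&R(x)\end{pmatrix},\qquad P(z)=I,\quad Q(z)=0,\quad R(z)=0.
\]
Constancy of the rank means that $R=Q^\dagger P^{-1}Q$ along the disc near $z$. With $Q_i=Q(z_i)$, this gives
\begin{equation}
R(z_i)=0,\qquad R(z_{ij})=Q_i^\dagger Q_j+Q_j^\dagger Q_i. \label{jet}
\end{equation}
If $Q(y)=0$, $R(y)=0$ and $\tr L(y)=0$, then $z\pm\epsilon y$ lie in the base for small $\epsilon$, so $y=0$. This has two consequences. First, $Q_1$ and $Q_2$ are linearly independent over $\R$. After a linear change of $u$ we may thus assume $\mathrm{Re}\tr Q_i^\dagger Q_j=\delta_{ij}$. Second, $r(x):=\tr R(x)$ vanishes on the base only at $z$.

Put $b_i(x)=\mathrm{Re}\tr Q_i^\dagger Q(x)$ and $b=b_1+ib_2$. On $C$, Bessel's inequality and the positivity of $\tilde L$ give
\[
|b(x)|^2\leq\tr Q(x)^\dagger Q(x)\leq\|P(x)\|\,r(x).
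\]
Fix $\eta>0$. By compactness of the base, for large $c$ the linear form $a(x)=(1+\eta)\tr L(x)+c\,r(x)$ satisfies $a(x)\geq\|P(x)\|$ on $C$. Hence, for every $\delta>0$,
\[
F_\delta=\begin{pmatrix}a&\overline{b}/\delta\\ b/\delta&r/\delta^2\end{pmatrix}\in\cP_2.
\]

Let $\rho\geq0$ on $\C^2\otimes\C^4$ be non-separable with positive partial transpose. The separable cone is closed, so we may add a small multiple of the identity to $\rho$. After a congruence on $\C^4$ we then have
\[
\rho=\begin{pmatrix}I&S^\dagger\\ S&D\end{pmatrix},\qquad D\geq SS^\dagger,\quad D\geq S^\dagger S.
\]
Write $S=S_1+iS_2$ with $S_1,S_2$ Hermitian, and put $\Delta=(D-S_1^2-S_2^2)/2$. For $i,j\in\{1,2\}$ define
\[
\Gamma_{00}=I,\qquad\Gamma_{0i}=\Gamma_{i0}=S_i,\qquad\Gamma_{ij}=\tfrac12(S_iS_j+S_jS_i)+\delta_{ij}\Delta.
\]
The Schur complement of $\Gamma_{00}$ in the block matrix $\Gamma$ is
\[
\begin{pmatrix}\Delta&-\frac12[S_1,S_2]\\ \frac12[S_1,S_2]&\Delta\end{pmatrix}.
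\]
It is unitarily equivalent to $\frac12(D-SS^\dagger)\oplus\frac12(D-S^\dagger S)$. So $\Gamma\geq0$.

Let $Z_\delta$ be the tuple whose componentwise transpose is
\[
z\otimes I+\delta\sum_{i=1}^2z_i\otimes S_i+\frac{\delta^2}{2}\sum_{i,j=1}^2z_{ij}\otimes\Gamma_{ij}+\eta\,(z+\delta^2\e)\otimes I.
\]
Multiply $\tilde L[Z_\delta]$ on both sides by $(I\oplus\delta^{-1}I)\otimes I$, and let $\delta\to0$. By (\ref{jet}), the limit is
\[
\sum_{i,j=0}^2T_i^\dagger T_j\otimes\Gamma_{ij}+\eta\,(I\oplus R(\e))\otimes I,
\]
where $T_0=(I\ \ 0)$ and $T_i=(0\ \ Q_i)$ for $i=1,2$. The first term is positive semidefinite and the second is positive definite. So $L[Z_\delta]\geq0$ for small $\delta$, and by (\ref{sep}), $F_\delta[Z_\delta]$ is separable.

On the other hand, $b(z)=r(z)=r(z_i)=0$, $b_i(z_j)=\delta_{ij}$ and $r(z_{ij})=2\delta_{ij}$. Therefore
\[
\lim_{\delta\to0}F_\delta[Z_\delta]=\begin{pmatrix}(1+\eta)^2I&S^\dagger\\ S&D+\eta\,r(\e)I\end{pmatrix}.
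\]
Letting $\eta\to0$ shows that $\rho$ is separable, a contradiction.
\end{proof}

\begin{remark}
The number $4$ cannot be lowered. Let $L_\theta=\sigma_\theta\oplus\sigma_\theta^T$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The extreme points form a sphere. Yet the family is $3$-spectral, because every positive map from $2\times2$ to $3\times3$ matrices is the sum of a CP map and a CP map composed with transposition \cite{Wor}.
\end{remark}

\section{Families of rank-1 operators}
\label{sec:rank1}

For linearly independent rank-1 operators, the conditions of \cite{Mat} involve auxiliary matrices whose existence has to be decided. We now determine when they can be replaced by (\ref{eig}) for all targets.

\begin{theorem}
\label{th:rank1}Let $\{u_\theta\}_{\theta\in\Theta}$ be a basis of $\cH$, and let $L_\theta=|u_\theta\rangle\langle u_\theta|$. If at most one unordered pair of distinct basis vectors is non-orthogonal, then $\hE$ is spectral. Otherwise it is not even $4$-spectral.
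\end{theorem}

\begin{proof}
In the first case, $\mathrm{span}\{I,L_\theta\}$ is a direct sum of one dimensional systems and at most one three dimensional system containing a rank-1 operator. So Theorem~\ref{th:LP} applies.

In the second case, let $U$ be the matrix with columns $u_\theta$. Let $A=(U^\dagger U)^{-1}$ be the inverse of the Gram matrix. Then
\[
U^{-1}L(x)U^{\dagger-1}=x_0A+\mathrm{diag}(x_1,\dots,x_g).
\]
Since $A$ is not diagonal, $L_0,\dots,L_g$ are independent. Join $\theta\neq\theta'$ when $A_{\theta\theta'}\neq0$, and let $k$ be the number of connected components of this graph. A matrix and its inverse have the same block diagonal decompositions, so the hypothesis gives $g-k\geq2$.

Put $x_0=1$ and choose a root in each component. Give the other $g-k$ variables large values. Then choose the variable at each root so that the Schur complement at that root vanishes. Each block is now positive semidefinite with a one dimensional kernel. Normalize its kernel vector to be $1$ at the root.

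Expand the entry of this vector at another vertex $\theta$ as a Neumann series in the variables $(x_{\theta'}+A_{\theta'\theta'})^{-1}$. The terms correspond to walks from the root to $\theta$ that do not return to the root. A shortest path gives a nonzero monomial that no other such walk gives. So, on a nonempty open set of values of the $g-k$ variables, each kernel vector is nonzero at every vertex of its component.

Such a point $x$ spans an extreme ray. Indeed, let $x=y+y'$ with $y,y'\in C$. Then $y-y_0x$ corresponds to a diagonal matrix that annihilates all the kernel vectors, so $y=y_0x$. Hence the extreme points of the base form a set of dimension at least $g-k\geq2$, and Theorem~\ref{th:curve} applies.
\end{proof}

\appendix

\section{Reduced families}

The following lemma is a known finite dimensional form of Arveson's boundary theory \cite{Arv}. We include a proof for completeness.

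\begin{lemma}
\label{lem:reduce}Let $\cH_{\rm r}\subset\cH$ be a nonzero subspace of least dimension such that the compression $A(x)$ of $L(x)$ to $\cH_{\rm r}$ is sent to $L(x)$, for all $x$, by one CP unital map. Then $\cH_{\rm r}$ is invariant and $\{A_\theta\}$ is reduced.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(X)=\sum_sW_s^\dagger XW_s$ fixes every $A(x)$. Then $\Lambda$ is unital, and $\Phi=\lim_n\frac1n\sum_{k=1}^n\Lambda^k$ is a CP unital map that also fixes every $A(x)$. The operator $\rho=\Phi^*(I)$ satisfies $\Lambda^*(\rho)=\rho$. Let $P$ be its support projection. From $\tr\Phi(I-P)=0$ we get $\Phi(X)=\Phi(PXP)$ for all $X$. So $A$ can be recovered from $PAP$, and minimality gives $P=I$. For $X=A(x)$,
\[
\sum_s[X,W_s]^\dagger[X,W_s]=\Lambda(X^2)-X^2.
\]
The right side has zero trace against $\rho>0$. Hence each $W_s$ commutes with every $A(x)$.

Next let $V:\cH_{\rm r}\to\cH$ be the inclusion, and write $L=\sum_sT_s^\dagger AT_s$. The operators $T_sV$ form a Kraus family that fixes $A$, so they commute with $A$. Therefore
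\[
LV=\sum_sT_s^\dagger AT_sV=\sum_sT_s^\dagger T_sVA=VA,
\]
and $\cH_{\rm r}$ is invariant.

Finally, if the commutant of $\{A_\theta\}$ were not commutative, the family would have two unitarily equivalent irreducible summands. One of them could be dropped, contrary to minimality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, Completely integrable systems, Euclidean Lie algebras, and curves, Adv. Math. 38 (1980), 267--317.

\bibitem{Ando} T. Ando, Structure of operators with numerical radius one, Acta Sci. Math. (Szeged) 34 (1973), 11--15.

\bibitem{Arv} W. Arveson, Subalgebras of $C^*$-algebras, Acta Math. 123 (1969), 141--224; Part II, Acta Math. 128 (1972), 271--308.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998, Chapter 2.

\bibitem{Bus} F. Buscemi, M. Keyl, G. M. D'Ariano, P. Perinotti and R. F. Werner, Clean positive operator valued measures, J. Math. Phys. 46 (2005), 082109.

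\bibitem{CJW} A. Chefles, R. Jozsa and A. Winter, On the existence of physical transformations between sets of quantum states, Int. J. Quantum Inf. 2 (2004), 11--21.

\bibitem{CL} M.-D. Choi and C.-K. Li, Numerical ranges and dilations, Linear Multilinear Algebra 47 (2000), 35--48; Constrained unitary dilations and numerical ranges, J. Operator Theory 46 (2001), 435--447.

\bibitem{Faw} H. Fawzi, The set of separable states has no finite semidefinite representation except in dimension $3\times2$, Commun. Math. Phys. 386 (2021), 1319--1335.

\bibitem{FNT} T. Fritz, T. Netzer and A. Thom, Spectrahedral containment and operator systems with finite-dimensional realization, SIAM J. Appl. Algebra Geom. 1 (2017), 556--574.

\bibitem{Hor} P. Horodecki, Separability criterion and inseparable mixed states with positive partial transposition, Phys. Lett. A 232 (1997), 333--339.

\bibitem{LP} C.-K. Li and Y.-T. Poon, Numerical range inclusion, dilation, and operator systems, arXiv:1911.01221.

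\bibitem{Mat} K. Matsumoto, Convertibility of observables, arXiv preprint, August 2014.

\bibitem{Net} T. Netzer, Subhomogeneity and Arveson boundary of free polyhedra, arXiv:2608.04158; Non-subhomogeneity of minimal operator systems over positive semidefinite and Lorentz cones, arXiv:2608.24648.

\bibitem{OWY} H. K. Owusu, K. Wagh and E. A. Yuzbashyan, The link between integrability, level crossings, and exact solution in quantum models, arXiv:0807.0259.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Sch} C. Scheiderer, Spectrahedral shadows, SIAM J. Appl. Algebra Geom. 2 (2018), 26--44.

\bibitem{Wor} S. L. Woronowicz, Positive maps of low dimensional matrix algebras, Rep. Math. Phys. 10 (1976), 165--183.

\end{thebibliography}

\end{document}
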